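\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\loc}{\operatorname{loc}}

\title{On the linearization of graphically local embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{graphically local} embedding has to preserve only the distances along the edges of a given graph. We study graphs of treewidth $k$, and show that $k$ behaves like a linear dimension and not like a number of points.

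Let $X$ be a $d$-dimensional normed space and let $Y$ be superreflexive, for instance a Hilbert space or any finite-dimensional space. We prove that the worst-case distortion of graphically local embeddings into $Y$, over finite subsets of $X$ and graphs of treewidth $2d-1$, is \emph{equal} to the least distortion of a linear embedding of all of $X$ into $Y$. With treewidth $2d$, the graphs can be taken to have maximum degree $3$.

Consequently, there is no Johnson--Lindenstrauss lemma for treewidth: Euclidean inputs of treewidth $k$ can require dimension $\lceil k/2\rceil$, however large a distortion is allowed. This improves exponentially on the bound $\Omega(\log k)$ given by cliques, and is tight up to a factor of $2$, since dimension $k$ suffices with no distortion. For each $p\in[1,\infty]$, we determine how the optimal dimension of an $\ell_p$ target grows with $k$; for $p=\infty$ the growth is exponential. We also answer in the negative a question of Jain and Tu on a treewidth version of Bourgain's embedding theorem.
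\end{abstract}

\maketitle

\section{Introduction}

Embedding theorems come in two kinds. Bounds of the first kind depend on the number of points. The Johnson--Lindenstrauss (JL) lemma \cite{JL} maps any $n$ points of Euclidean space to dimension $O(\eps^{-2}\log n)$ with distortion $1+\eps$ (see \cite{Jain} for the sharp form), and Bourgain's theorem \cite{Bou85} maps any $n$-point metric space to $\ell_2$ with distortion $O(\log n)$. Bounds of the second kind concern an entire normed space and depend on its dimension. They are far less generous: $\ell_2^d$ embeds into no normed space of smaller dimension, and $\ell_1^d$ needs distortion $\sqrt d$ in $\ell_2$. For normed spaces $X$ and $Y$, we write
\[
\lin(X,Y):=\inf\{\|A\|\,\|A^{-1}\| \;:\; A:X\to Y\text{ is a linear embedding}\},
\]
with $\inf\emptyset=\infty$. This article asks which kind of bound governs embeddings that need only respect the edges of a graph of small treewidth.

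\medskip
\paragraph{\bf Graphically local embeddings}
Abraham, Bartal, and Neiman \cite{ABN} showed that the dependence on $n$ can often be removed if one cares only about nearest neighbors. Schechtman and Shraibman \cite{SS}, and recently Jain and Tu \cite{JT}, studied the variant in which the relevant pairs are listed by a graph.

\begin{definition}
Let $(Z,d_Z)$ be a finite metric space, let $G=(Z,E)$ be a graph, and let $Y$ be a normed space. A map $f:Z\to Y$ is a \emph{$G$-local $D$-embedding} if, for some $r>0$,
\[
r\,d_Z(u,v)\le \|f(u)-f(v)\|\le D\,r\,d_Z(u,v)\qquad\text{for all }uv\in E.
\]
For a normed space $X$, let $\loc_k(X,Y)$ be the infimum of those $D$ such that, for every finite $Z\subseteq X$ and every graph $G$ on $Z$ of treewidth at most $k$, there is a $G$-local $D$-embedding of $Z$ into $Y$.
\end{definition}

Jain and Tu proved that bounding the maximum degree is of no help: graphs of degree $3$ can be as hard as complete graphs \cite[Theorem~3.2]{JT}. Bounding the treewidth does help. If $\tw(G)\le k$, then Euclidean edge lengths can be realized \emph{exactly} in $\R^k$, whatever the number of points \cite{BC,JT}. For exact realizations the role of treewidth is well understood: Fiorini, Huynh, Joret, and Muller \cite{FHJM} showed that a class of graphs has bounded Euclidean dimension if and only if it has bounded treewidth. Once distortion is allowed, one might expect to do much better.

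\begin{example}\label{ex:clique}
Let $G=K_{k+1}$, which has treewidth $k$. Exact realization of Euclidean lengths can require dimension $k$, but dimension $O(\log k)$ suffices at any fixed distortion $D>1$. Moreover, every metric on $k+1$ points embeds isometrically into $\ell_\infty^k$, and with distortion $O(\log k)$ into $\ell_2$.
\end{example}

Every graph of treewidth $k$ is a subgraph of a tree-like union of such cliques. It is therefore natural to ask whether the bounds of Example~\ref{ex:clique} persist. For Bourgain's theorem, Jain and Tu ask whether there is any bound in terms of $k$ alone \cite[Question~2.5]{JT}. For the JL lemma, the best lower bound at fixed distortion that we know of is $\Omega(\log k)$, from the clique itself.

\medskip
\paragraph{\bf Linearization}
Trivially, $\loc_k(X,Y)\le\lin(X,Y)$. Results in the opposite direction go back to Ribe \cite{Ribe}. By Bourgain's discretization theorem \cite{Bou87,GNS}, if a sufficiently fine net in the unit ball of a finite-dimensional space $X$ embeds into $Y$, then $X$ embeds linearly with almost the same distortion. For superreflexive $Y$, this also follows from the affine approximation theorem of Bates, Johnson, Lindenstrauss, Preiss, and Schechtman \cite{BJLPS}; see Li and Naor \cite{LN}. These results work with a whole net. Even the graph joining nearby points of the net contains a $d$-dimensional grid, where $d=\dim X$. Its treewidth is thus at least exponential in $d$, and grows as the net is refined.

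\medskip
\paragraph{\bf Our contribution}
We show that treewidth \emph{linear} in the dimension already forces linearity, with no loss in the distortion. Our main result (Theorem~\ref{thm:main}) states that
\[
\loc_{2d-1}(X,Y)=\lin(X,Y)
\]
whenever $\dim X=d$ and $Y$ is superreflexive. As a result, every bound in Example~\ref{ex:clique} fails for graphs of treewidth $k$, by an exponential margin.
\begin{itemize}
\item For Euclidean inputs, the optimal dimension lies between $\lceil k/2\rceil$ and $k$ at \emph{every} distortion (Corollary~\ref{cor:JL}).
\item For Euclidean inputs and any superreflexive target, the problem is equivalent, up to a factor of $2$ in $k$, to finding a $k$-dimensional Euclidean subspace of the target. In $\ell_\infty$ this takes $e^{\Theta(k)}$ coordinates (Corollary~\ref{cor:dvoretzky}).
\item Subsets of $\ell_p$ can require distortion $\Omega(k^{|1/p-1/2|})$ in $\ell_2$ (Corollary~\ref{cor:lp}).
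\end{itemize}
We also deduce that dimension reduction is impossible for a small but changing set of points, if images cannot be moved (Corollary~\ref{cor:dynamic}). For arbitrary metrics, we observe that a known argument of Newman and Rabinovich \cite{NR} already answers the question of Jain and Tu in the negative (Proposition~\ref{prop:diamond}).

Our proof borrows two standard ideas. The first, from differentiability theory (see, e.g., \cite{BJLPS}), is that a Lipschitz map is almost affine along a segment on which its slope is almost maximal. The second is that such a segment can be found in a finite graph built by recursive edge replacement (see, e.g., \cite{NR,LR}). The new point is that the $d$ directions can be linearized one at a time, at widely separated scales, in such a way that each direction adds only two vertices to the separators of the graph.

We do not determine the constant between $1/2$ and $1$ in the optimal dimension, and we do not settle the case of planar graphs. These problems are stated at the end of the article.

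\section{Upper bounds for graphs of small treewidth}

A \emph{tree decomposition} of a graph $G$ assigns a set of vertices of $G$, called a bag, to each node of a tree. Each edge must lie in some bag, and the nodes whose bags contain any given vertex must form a nonempty subtree. The \emph{width} is the largest size of a bag minus one, and $\tw(G)$ is the least possible width. Gluing two graphs of treewidth at most $k$ along an edge gives a graph of treewidth at most $k$: it suffices to join two nodes whose bags contain that edge.

The following upper bound is known.

\begin{theorem}[\cite{BC}; {\cite[Theorem~2.3]{JT}}]\label{thm:exact}
Let $Z\subseteq\ell_2$ be finite, and let $G$ be a graph on $Z$ with $\tw(G)\le k$. Then there is a $G$-local $1$-embedding of $Z$ into $\ell_2^k$.
\end{theorem}

The complete graph shows that $k$ cannot be lowered here. With distortion it can be, at least for $k=2$. We record this because it shows that our main result is sharp in the plane.

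\begin{proposition}\label{prop:line}
Let $(Z,d_Z)$ be a finite metric space, and let $G$ be a graph on $Z$ with $\tw(G)\le2$. Then there is a $G$-local $3$-embedding of $Z$ into $\R$.
\end{proposition}

\begin{proof}
After adding edges, we may assume that $G$ is built from a single edge by repeatedly joining a new vertex $y$ to both ends of an existing edge $uv$ (see \cite[Chapter~12]{Diestel}). We keep the length of the image of every edge between one third of its true length and its true length.

Let $a=d_Z(y,u)$, $b=d_Z(y,v)$ and $c=d_Z(u,v)$, where $a\ge b$ by symmetry. Let $t=|f(u)-f(v)|\in[c/3,c]$. If $t\ge(a+b)/3$, then $t\in[(a+b)/3,a+b]$, and we let $f(y)$ divide the segment from $f(u)$ to $f(v)$ in the ratio $a:b$. Otherwise,
\[
\frac a3-b\le\frac{a-b}3\le\frac c3\le t<\frac{a+b}3\le a-\frac b3 .
\]
Hence $t=a'-b'$ for some $a'\in[a/3,a]$ and $b'\in[b/3,b]$. We place $f(y)$ at distance $b'$ from $f(v)$, on the side away from $f(u)$.
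\end{proof}

\section{Lower bounds for graphs of bounded treewidth}

A Banach space is \emph{uniformly convex} if for each $\theta\in(0,2]$ there is $\omega(\theta)>0$ such that $\|(u+w)/2\|\le1-\omega(\theta)$ whenever $\|u\|,\|w\|\le1$ and $\|u-w\|\ge\theta$. It is \emph{superreflexive} if it has an equivalent uniformly convex norm; by Enflo's theorem \cite{Enflo}, this agrees with the usual definition. Examples include all finite-dimensional spaces, and $L_p$ for $1<p<\infty$.

We now state our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a normed space of dimension $d\ge1$, let $Y$ be a superreflexive Banach space, and let $1\le D<\lin(X,Y)$. Then there exist a finite set $Z\subseteq X$ and a graph $G$ on $Z$ with $\tw(G)\le2d-1$ such that $Z$ has no $G$-local $D$-embedding into $Y$. In particular,
\[
\loc_{2d-1}(X,Y)=\lin(X,Y).
\]
Moreover, if $\tw(G)\le2d$ is allowed, then $G$ can be taken to have maximum degree at most $3$.
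\end{theorem}

\paragraph{\bf Remark}
We comment on the parameters.
\begin{enumerate}
\item The treewidth depends on neither $Y$ nor $D$, and it is optimal up to a factor of $2$. Indeed, $\loc_{d-1}(\ell_2^d,\ell_2^{d-1})=1$ for $d\ge2$ by Theorem~\ref{thm:exact}, whereas $\lin(\ell_2^d,\ell_2^{d-1})=\infty$. For $d=2$, Proposition~\ref{prop:line} shows that $2d-1$ is exactly optimal.
\item The degree bound is optimal, since graphs of maximum degree $2$ have treewidth at most $2$.
\item The set $Z$ is very large and has very large aspect ratio. Each step of the induction below costs an exponential, and we have not tried to optimize this.
\end{enumerate}

\subsection{Affine approximation on a sparse graph}
We write $|\cdot|$ for the Euclidean norm. A \emph{framework} in $\R^d$ is a finite graph $H$ together with positions $x:V(H)\to\R^d$, such that adjacent vertices have different positions. Given a map $F:V(H)\to Y$, the \emph{slope} of an edge $uv$ is $\|F(u)-F(v)\|/|x(u)-x(v)|$. We call $F$ \emph{short} if all slopes are at most $1$.

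\begin{definition}
Let $S\subseteq\{1\}\times\R^{d-1}$ be finite and nonempty. An \emph{$S$-star} in a framework consists of a vertex $o$ and neighbors $(v_\xi)_{\xi\in S}$ of $o$ such that, for some $r>0$ and some orthogonal matrix $U$,
\[
x(v_\xi)-x(o)=rU\xi\qquad\text{for all }\xi\in S.
\]
The number $r$ is determined by the star, and we call it the \emph{scale}. A map $F$ is \emph{$\delta$-linear} on the star if there is a linear map $T:\R^d\to Y$ with
\[
\|F(v_\xi)-F(o)-rT\xi\|\le\delta r\qquad\text{for all }\xi\in S.
\]
\end{definition}

The following proposition is the core of the argument.

\begin{proposition}\label{prop:affine}
Let $Y$ be uniformly convex, let $d\ge1$ and $\delta>0$, and let $S\subseteq\{1\}\times\R^{d-1}$ be finite and nonempty. There is a framework $H$ in $\R^d$ with $\tw(H)\le2d-1$ such that every short map $F:V(H)\to Y$ is $\delta$-linear on some $S$-star of $H$.
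\end{proposition}

\begin{proof}
We use induction on $d$. If $d=1$, then $S=\{1\}$ and a single edge will do.

Let $d\ge2$. Write $\xi=(\xi',\xi_d)$ with $\xi'\in\R^{d-1}$, and let $S'=\{\xi':\xi\in S\}$. Let $H'$ be the framework in $\R^{d-1}$ provided by the inductive hypothesis for $S'$ and $\delta/2$, so that $\tw(H')\le2d-3$. We place $H'$ in the hyperplane $\R^{d-1}\times\{0\}$, and write $e_d$ for the last standard basis vector.

\medskip
\emph{Lifting the stars.}
Consider each $S'$-star $(o,(v_{\xi'})_{\xi'\in S'})$ of $H'$ in turn, and let $r$ be its scale. For each $\xi\in S$ with $\xi_d\ne0$, add a new vertex $v_\xi$ at position
\[
x(v_\xi)=x(v_{\xi'})+r\xi_d\,e_d,
\]
and join it to $o$ and to $v_{\xi'}$. If $\xi_d=0$, let $v_\xi=v_{\xi'}$. Then $(o,(v_\xi)_{\xi\in S})$ is an $S$-star of scale $r$, which we call the \emph{lift} of the given star.

We call the new edges $v_{\xi'}v_\xi$ \emph{vertical}. We always write a vertical edge as $pq$, where $x(q)-x(p)=he_d$ with $h>0$. Let $h_0>0$ be a lower bound on the lengths of the vertical edges, and let $R$ be an upper bound on $|x(v)|$ over all vertices introduced so far.

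\medskip
\emph{Parameters.}
Choose $\tau\in(0,1]$ with $\tau|\xi_d|\le\delta/2$ for all $\xi\in S$, and put $\kappa=\tau\,\omega(\tau/2)/4$. For $u,w\in Y$ and $\rho\in(0,2]$, we then have
\begin{equation}\label{eq:uc}
\|u\|,\|w\|\le\rho\quad\text{and}\quad\Bigl\|\frac{u+w}2\Bigr\|\ge\rho-\kappa
\qquad\Longrightarrow\qquad\|u-w\|\le\tau .
\end{equation}
Indeed, if $\|u-w\|>\tau$, then $\rho>\tau/2$ and $\|u/\rho-w/\rho\|>\tau/2$. Hence $\|(u+w)/2\|\le\rho-\rho\,\omega(\tau/2)<\rho-\kappa$. Now set
\[
L=\max\Bigl\{2R,\frac{8R^2}{\kappa h_0}\Bigr\},\qquad
\eta=\min\Bigl\{1,\kappa,\frac{\kappa h_0}{4L}\Bigr\},\qquad
N=\lceil1/\eta\rceil .
\]
These choices ensure that
\begin{equation}\label{eq:param}
2L\eta+\frac{4R^2}{L}\le\kappa h_0 .
\end{equation}

\medskip
\emph{The gadget.}
Add two \emph{terminals} $a$ and $b$, at positions $-Le_d$ and $Le_d$, and add the edge $ab$. For each vertical edge $pq$, add the edges $ap$ and $qb$. Let $\Gamma$ be the resulting framework. We call an edge of $\Gamma$ \emph{active} if it lies on one of the paths $a,p,q,b$.

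We check that $\tw(\Gamma)\le2d-1$. Take a tree decomposition of $H'$ of width at most $2d-3$, and add $a$ and $b$ to every bag. Each vertex $v_\xi$ created by lifting has exactly three neighbors in $\Gamma$: the vertices $o$ and $v_{\xi'}$, and one terminal. Since $ov_{\xi'}$ is an edge of $H'$, some bag already contains all three. To its node we attach a leaf whose bag consists of $v_\xi$ and these three neighbors. The new bags have size $4\le2d$, as required.

\medskip
\emph{The framework $H$.}
Start with a single edge, which has \emph{generation} $0$. For $j=0,\dots,N-1$, do the following to every edge $uv$ of generation $j$. Take a new copy of $\Gamma$, move it by a similarity of $\R^d$ that sends $x(a),x(b)$ to $x(u),x(v)$, and identify its edge $ab$ with $uv$. The active edges of these copies have generation $j+1$. Let $H$ be the final framework. Since we only glue along edges, $\tw(H)\le2d-1$.

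Fix a short map $F:V(H)\to Y$.

\begin{claim}\label{claim:tight}
In some copy of $\Gamma$, every active edge has slope at most $s+\eta$, where $s$ is the slope of the edge $ab$ of that copy.
\end{claim}

\begin{proof}
Otherwise, starting from the edge of generation $0$, we could find edges of generations $1,\dots,N$, each with slope exceeding the previous one by more than $\eta$. The last would have slope greater than $N\eta\ge1$.
\end{proof}

Slopes and $\delta$-linearity are unchanged if we apply a similarity to the positions and multiply $F$ by its ratio. We may therefore identify the copy from Claim~\ref{claim:tight} with $\Gamma$ itself. Put
\[
u=\frac{F(b)-F(a)}{2L},\qquad s=\|u\|\le1,\qquad\rho=s+\eta\le2 .
\]
The next claim says that $F$ has almost the same difference quotient on all vertical edges.

\begin{claim}\label{claim:vertical}
Every vertical edge $pq$ of length $h$ satisfies $\|F(q)-F(p)-hu\|\le\tau h$.
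\end{claim}

\begin{proof}
Write $x(p)=(z,t)$ and $x(q)=(z,t+h)$, so that $|z|\le R$ and $|t|,|t+h|\le R\le L/2$. Using $\sqrt{A^2+B^2}\le A+B^2/(2A)$ for $A>0$, we get
\[
|x(p)-x(a)|\le L+t+\frac{R^2}L,\qquad|x(b)-x(q)|\le L-t-h+\frac{R^2}L .
\]
Let $w=(F(q)-F(p))/h$, and choose $\varphi\in Y^*$ with $\|\varphi\|\le1$ and $\varphi(u)=s$. The edges $ap$, $pq$ and $qb$ are active, so their slopes are at most $\rho$. Hence $\|w\|\le\rho$, and
\begin{align*}
2Ls&=\varphi\bigl(F(p)-F(a)\bigr)+h\varphi(w)+\varphi\bigl(F(b)-F(q)\bigr)\\
&\le h\varphi(w)+\rho\Bigl(2L-h+\frac{2R^2}L\Bigr).
\end{align*}
Rearranging, and then using \eqref{eq:param} and $h\ge h_0$, gives
\[
h\varphi(w)\ge\rho h-2L\eta-\frac{4R^2}L\ge(\rho-\kappa)h .
\]
Also $\varphi(u)=\rho-\eta\ge\rho-\kappa$. Therefore $\|(u+w)/2\|\ge\rho-\kappa$, and \eqref{eq:uc} yields $\|u-w\|\le\tau$.
\end{proof}

The restriction of $F$ to $H'$ is short. By the inductive hypothesis, it is $(\delta/2)$-linear on some $S'$-star. Let $r$ be the scale of this star, let $T':\R^{d-1}\to Y$ be the corresponding linear map, and define $T\xi=T'\xi'+\xi_du$. On the lift of the star, for every $\xi\in S$,
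\begin{align*}
\|F(v_\xi)-F(o)-rT\xi\|
&\le\|F(v_{\xi'})-F(o)-rT'\xi'\|+\|F(v_\xi)-F(v_{\xi'})-r\xi_du\|\\
&\le\frac{\delta r}2+\tau r|\xi_d|\le\delta r .
\end{align*}
Here the second term vanishes if $\xi_d=0$, and is bounded by Claim~\ref{claim:vertical} otherwise. Thus $F$ is $\delta$-linear on the lift.
\end{proof}

\subsection{Proof of the main theorem}
To reduce the degree, we use the following result of Markov and Shi.

\begin{theorem}[\cite{MS}]\label{thm:expansion}
Every graph $H$ can be obtained by contracting edges in a graph $G$ that has maximum degree at most $3$ and satisfies $\tw(G)\le\tw(H)+1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $X$ with $\R^d$, and choose a uniformly convex norm $\|\cdot\|_0$ on $Y$, so that for some $K\ge1$,
\[
|\cdot|\le\|\cdot\|_X\le K|\cdot|\qquad\text{and}\qquad\|\cdot\|_0\le\|\cdot\|_Y\le K\|\cdot\|_0 .
\]
Fix $D'$ with $D<D'<\lin(X,Y)$. For $\beta\in(0,1)$, let
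\[
M=\frac{(D'+\beta)(1+\beta)}{1-\beta},\qquad\mu=(1-\beta)^2-\beta M .
\]
As $\beta\to0$, we have $M\to D'$ and $\mu\to1$. Fix $\beta$ such that $\mu>0$ and $M/\mu<\lin(X,Y)$.

The vectors $\pm\xi/|\xi|$ with $\xi\in\{1\}\times\R^{d-1}$ are dense in the Euclidean unit sphere. So we may choose a finite set $S\subseteq\{1\}\times\R^{d-1}$ for which they form a $(\beta/K)$-net of the sphere. Let $H$ be the framework given by Proposition~\ref{prop:affine} for $(Y,\|\cdot\|_0)$, the set $S$, and $\delta=\beta/(D'K^2)$.

\begin{claim}\label{claim:none}
There is no map $f:V(H)\to Y$ such that, for all edges $uv$ of $H$,
\[
\|x(u)-x(v)\|_X\le\|f(u)-f(v)\|_Y\le D'\|x(u)-x(v)\|_X .
\]
\end{claim}

\begin{proof}
Suppose that $f$ is such a map. Then $F=f/(D'K)$ is short with respect to $\|\cdot\|_0$, so it is $\delta$-linear on some $S$-star. Let $r$, $U$ and $T$ be the associated data, and put $A=D'K\,TU^{-1}$. Then
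\[
\|f(v_\xi)-f(o)-rAU\xi\|_Y\le\beta r\qquad\text{for all }\xi\in S.
\]
Now $ov_\xi$ is an edge with $x(v_\xi)-x(o)=rU\xi$, and $\|U\xi\|_X\ge|\xi|\ge1$. It follows that
\begin{equation}\label{eq:net}
(1-\beta)\|z\|_X\le\|Az\|_Y\le(D'+\beta)\|z\|_X
\end{equation}
for $z=U\xi$, and hence for all scalar multiples $z$ of these vectors.

Let $\|y\|_X=1$, so that $|y|\le1$. By the choice of $S$, one such multiple $z$ satisfies $|y-z|\le\beta/K$, and therefore $\|y-z\|_X\le\beta$. By \eqref{eq:net},
\[
(1-\beta)^2-\beta\|A\|\le\|Ay\|_Y\le(D'+\beta)(1+\beta)+\beta\|A\| .
\]
Taking the supremum over $y$ in the upper bound gives $\|A\|\le M$. The lower bound then gives $\|Ay\|_Y\ge\mu$. Thus $\lin(X,Y)\le M/\mu$, a contradiction.
\end{proof}

It remains to make the positions distinct and to reduce the degree. Let $G$ be $H$ itself for the first assertion, and the graph from Theorem~\ref{thm:expansion} for the ``moreover'' part. In either case, $V(G)$ is partitioned into connected sets $C_v$, $v\in V(H)$, and for each edge $uv$ of $H$ some edge of $G$ joins $C_u$ to $C_v$. Let $n=|V(G)|$ and $\gamma>0$. Identify the vertices of $G$ with distinct points of $X$, in such a way that every point of $C_v$ is within distance $\gamma$ of $x(v)$. Let $Z$ be the resulting set.

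Suppose that $g:Z\to Y$ is a $G$-local $D$-embedding, normalized so that $r=1$. Each set $g(C_v)$ has diameter at most $2\gamma Dn$. Let $f(v)$ be any point of $g(C_v)$. If $uv$ is an edge of $H$ and $\ell=\|x(u)-x(v)\|_X$, then an edge of $G$ from $C_u$ to $C_v$ has length within $2\gamma$ of $\ell$. Hence
\[
\ell-6\gamma Dn\le\|f(u)-f(v)\|_Y\le D\ell+6\gamma Dn .
\]
The finitely many lengths $\ell$ are positive, and $D<D'$. So if $\gamma$ is small enough, depending only on $H$, $n$, $D$ and $D'$, then a multiple of $f$ contradicts Claim~\ref{claim:none}.
\end{proof}

\subsection{Applications}
We begin with the failure of the JL lemma. The hard instance cannot lose even one dimension.

\begin{corollary}\label{cor:JL}
Let $k\ge1$ and $D\ge1$, and put $d=\lceil k/2\rceil$. There exist a finite set $Z\subseteq\ell_2^d$ and a graph $G$ on $Z$ with $\tw(G)\le k$ such that $Z$ has no $G$-local $D$-embedding into any normed space of dimension less than $d$. For $k\ge2$, the same holds with $d=\lfloor k/2\rfloor$ and $G$ of maximum degree at most $3$.
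\end{corollary}

\begin{proof}
By John's theorem, every normed space of dimension less than $d$ embeds linearly into $\ell_2^{d-1}$ with distortion at most $\sqrt d$. Since $\lin(\ell_2^d,\ell_2^{d-1})=\infty$, we may apply Theorem~\ref{thm:main} with $X=\ell_2^d$, $Y=\ell_2^{d-1}$ and distortion $D\sqrt d$.
\end{proof}

For Euclidean inputs, we get nearly matching bounds for every superreflexive target.

\begin{corollary}\label{cor:dvoretzky}
For every superreflexive space $Y$ and every $k\ge1$,
\[
\lin(\ell_2^{\lceil k/2\rceil},Y)\le\loc_k(\ell_2,Y)\le\lin(\ell_2^k,Y).
\]
In particular, fix $D>1$ and $p\in[1,\infty]$. As $k\to\infty$, the least $m$ with $\loc_k(\ell_2,\ell_p^m)\le D$ is
\[
\Theta(k)\ \text{ if }1\le p\le2,\qquad
\Theta(k^{p/2})\ \text{ if }2<p<\infty,\qquad
e^{\Theta(k)}\ \text{ if }p=\infty,
\]
where the implicit constants depend only on $p$ and $D$.
\end{corollary}

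\begin{proof}
The two inequalities follow from Theorems~\ref{thm:main} and~\ref{thm:exact}, respectively. In the three cases, the least $m$ with $\lin(\ell_2^d,\ell_p^m)\le D$ is known to be $\Theta(d)$, $\Theta(d^{p/2})$ and $e^{\Theta(d)}$; see \cite{FLM} and \cite[Chapter~5]{MilSch}.
\end{proof}

Next, consider the fully dynamic model, which Coester and Huang \cite{CH} study for embeddings into trees. Points are inserted and deleted one at a time. An algorithm gives each point an image when it is inserted, and may never change that image. At all times, the map on the points currently present must have distortion at most $D$. If $w$ points are present, the JL lemma says that dimension $O(\log w)$ would suffice for them.

\begin{corollary}\label{cor:dynamic}
For every $m\ge1$ and $D\ge1$, no deterministic algorithm in this model embeds points of $\ell_2^{m+1}$ into an $m$-dimensional normed space with distortion $D$, even if at most $2m+4$ points are ever present at once.
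\end{corollary}

\begin{proof}
Take $Z$ and $G$ from Corollary~\ref{cor:JL}, with $k=2m+1$ and distortion $D^2$. Fix a rooted tree decomposition of $G$ whose bags have size at most $2m+2$, and fix two reference points outside $Z$.

To each node $t$ we associate a sequence of updates. First insert the reference points, which are never deleted, and then the root bag. Next, walk down from the root to $t$. At each step, delete the points that leave the bag and then insert those that enter it, in a fixed order.

A point $z\in Z$ is inserted only at the topmost node whose bag contains it, and the updates preceding this insertion do not depend on $t$. A deterministic algorithm therefore assigns $z$ a well-defined image $f(z)$. Let $\lambda>0$ be the factor by which the algorithm stretches the distance between the reference points. In some sequence, the two ends of any given edge of $G$ are present together with the reference points, so the edge is stretched by a factor in $[\lambda/D,\lambda D]$. Thus $f$ is a $G$-local $D^2$-embedding, which is impossible.
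\end{proof}

We turn to Bourgain's theorem.

\begin{corollary}\label{cor:lp}
Let $p\in[1,\infty]$ and $k\ge2d-1$. Then $\loc_k(\ell_p^d,\ell_2)=d^{|1/p-1/2|}$. In particular, $\loc_k(\ell_p,\ell_2)\ge(k/2)^{|1/p-1/2|}$ for all $k\ge1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} together with the classical identity $\lin(\ell_p^d,\ell_2)=d^{|1/p-1/2|}$ (see \cite{TJ}). For the last assertion, take $d=\lceil k/2\rceil$.
\end{proof}

For arbitrary metrics there is no bound in terms of treewidth at all, which answers \cite[Question~2.5]{JT}. The argument below is that of Newman and Rabinovich \cite{NR}. Our only observation is that the pairs it uses form a graph of treewidth $3$.

\begin{proposition}\label{prop:diamond}
For every $N\ge1$, there exist a metric space $Z$ with at most $4^N$ points and a graph $G$ on $Z$ with $\tw(G)=3$ such that every $G$-local $D$-embedding of $Z$ into $\ell_2$ has $D\ge\sqrt{N+1}$.
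\end{proposition}

\begin{proof}
Start with one edge, of generation $0$. For $j=0,\dots,N-1$ and each edge $uv$ of generation $j$, add two vertices $p,q$, four edges $up,pv,uq,qv$ of generation $j+1$, and a further edge $pq$. The resulting graph $G$ consists of copies of $K_4$ glued along edges, so $\tw(G)=3$. It has $2+2(4^N-1)/3\le4^N$ vertices.

Give the edges of generation $N$ length $2^{-N}$, and let $d_Z$ be the shortest-path metric that they define. This is the diamond graph, in which $d_Z(u,v)=d_Z(p,q)=2^{-j}$ for $u,v,p,q$ as above. Let $f$ be a $G$-local $D$-embedding with $r=1$. In Hilbert space, $\|f(u)-f(v)\|^2+\|f(p)-f(q)\|^2$ is at most the sum of the squared lengths of the four sides. So if $f$ stretches $uv$ by a factor $s$, then it stretches one of the four sides by at least $\sqrt{s^2+1}$. By induction, $D^2\ge N+1$.
\end{proof}

For fixed treewidth, the resulting bound $\Omega(\sqrt{\log n})$ on $n$ points is tight. To see this, apply Rao's embedding of minor-free graphs \cite{Rao} to the shortest-path metric of $G$, with edge lengths given by $d_Z$.

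We close with three problems that our results leave open.

\begin{question}
What is the least $m=m(k)$ for which $\loc_k(\ell_2,\ell_2^m)$ is finite? We have shown that $\lceil k/2\rceil\le m(k)\le k$, and Proposition~\ref{prop:line} shows that the lower bound is correct for $k\le2$.
\end{question}

\begin{question}
Can Euclidean edge lengths on \emph{planar} graphs be realized with bounded distortion in a bounded dimension? Exact realization requires unbounded dimension \cite{FHJM}. For $K_h$-minor-free graphs, Corollary~\ref{cor:JL} shows that the dimension would have to grow at least linearly with $h$.
\end{question}

\begin{question}
For $1<p<2$, is $\loc_k(\ell_p,\ell_2)$ finite for every $k$? If so, is the exponent in Corollary~\ref{cor:lp} the right one?
\end{question}

\end{document}
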